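\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator*{\Res}{Res}

\title{Topological recursion and deformations of Lagrangian submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
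The deformation space of a polarised compact Lagrangian submanifold $L$ of a holomorphic symplectic manifold carries a period map, a prepotential and a Donagi--Markman cubic. When $L$ is a curve simply tangent to a foliation of a surface, Chaimanowong, Norbury, Swaddle and Tavakol proved that topological recursion computes all three. We remove both the foliation and the restriction on the dimension. For every $L$ and every $N$ we construct a spectral curve on which the Eynard--Orantin recursion produces the period map of $L$ to order $N$. This applies to every algebraic integrable system, and writes its Donagi--Markman cubic as a sum of residues on a curve. We also prove that the spectral curve cannot in general be chosen independently of $N$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\Omega)$ be a holomorphic symplectic manifold of dimension $2n$ and let $L\subset X$ be a compact connected Lagrangian submanifold. We assume that $L$ is \emph{polarised}, meaning that a neighbourhood of $L$ carries a holomorphic line bundle $\cl$ which is ample on $L$. This paper shows that the deformations of $L$ are governed by topological recursion on a curve, whatever the dimension of $L$.

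Deformations of $L$ in $X$ are unobstructed and remain Lagrangian \cite{Voi,BM}. They form a smooth germ $(\cb,0)$ of dimension $g=h^{1,0}(L)$, and we suppose $g\geq1$. Write $L_z$ for the submanifold corresponding to $z\in\cb$. Contracting a normal vector field with $\Omega$ gives an isomorphism
\[
\phi:T_z\cb\longrightarrow H^0(L_z,\Omega^1).
\]
As a 1-form with values in $H^1(L;\bc)$, $\phi$ is closed, so there is a unique map
\[
[\theta_L]:\cb\to H^1(L;\bc),\qquad d[\theta_L]=\phi,\quad [\theta_L](0)=0.
\]
The polarisation defines a symplectic form
\[
\langle\eta,\eta'\rangle=\int_L\eta\wedge\eta'\wedge c_1(\cl)^{n-1}
\]
on $H^1(L;\bq)$, for which $[\theta_L]$ is a Lagrangian embedding. Fix a basis $a_i,b_i$ of $H_1(L;\bq)$ dual to a symplectic basis. The periods
\begin{equation}\label{coords}
z^i=\oint_{a_i}[\theta_L],\qquad w_i=\oint_{b_i}[\theta_L]=\frac{\partial F_0}{\partial z^i},\qquad i=1,\dots,g
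\end{equation}
define coordinates $z^i$ on $\cb$ and the \emph{prepotential} $F_0$. The period matrix of $L_z$ is $\tau_{ij}=\partial_i\partial_jF_0$. This is the special K\"ahler structure of Hitchin \cite{HitLag}, and the tensor $\partial_i\tau_{jk}$ is the \emph{Donagi--Markman cubic} \cite{DM}. Every germ $F_0$ with a critical point at $0$ and $\mathrm{Im}\,\tau>0$ occurs, with $L$ a fibre of an algebraic integrable system---see Example~\ref{intsys}.

Topological recursion \cite{EO} starts from a spectral curve $(\Sigma,u,v,B)$. Here $\Sigma$ is a compact Riemann surface, $B$ is its Bergman kernel for a choice of $a$-cycles, and $u,v$ are meromorphic functions. The zeros of $du$ are required to be simple, and at each of them $v$ is holomorphic with $dv\neq0$. We use only the genus zero correlators $\omega_{0,k}$, recalled in Section~\ref{spectral}.

Suppose that $n=1$ and that $X$ has a foliation to which the curve $L$ is simply tangent. Following Kontsevich and Soibelman \cite{KS}, the foliation makes $L$ into a spectral curve, with $u$ and $v$ defined locally. Chaimanowong, Norbury, Swaddle and Tavakol \cite{CNST} built a series $\theta$ out of the periods of its correlators and proved that its cohomology class is $[\theta_L]$. They also proved that the cubic tensor of the associated Airy structure maps to the Donagi--Markman cubic. For the cotangent bundle of a curve, the resulting formulae for derivatives of $\tau$ are due to Baraglia and Huang \cite{BH}, see also \cite{BK}.

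Our main result extends the theorem of \cite{CNST} to every polarised Lagrangian submanifold, with no foliation. Repeated indices are summed, and $(z)$ is the maximal ideal of $0\in\cb$.

\begin{theorem}\label{main}
Let $L\subset X$ be a polarised compact Lagrangian submanifold and let $N\geq3$. There exist a spectral curve $(\Sigma,u,v,B)$, a morphism of rational Hodge structures $\rho:H^1(L)\to H^1(\Sigma)$ which multiplies the symplectic form by a rational number $\delta>0$, and rational cycles $\beta_1,\dots,\beta_g$ on $\Sigma$, given by \eqref{beta}, such that the series
\begin{equation}\label{theta}
\theta=\sum_{k\geq1}\frac{z^{i_1}\cdots z^{i_k}}{k!\,(2\pi\ii)^k}\oint_{\beta_{i_1}}\cdots\oint_{\beta_{i_k}}\omega_{0,k+1}
\end{equation}
has cohomology class
\begin{equation}\label{class}
[\theta]\equiv\rho[\theta_L]\pmod{(z)^N}.
\end{equation}
One can take $\Sigma$ to be a smooth complete intersection curve in $L$, and $\rho$ to be restriction, in each of the following cases:
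\begin{enumerate}
\item[(a)] $n=1$, so that $\Sigma=L$;
\item[(b)] $X$ is a projective irreducible symplectic manifold and $\cl$ is ample on $X$;
\item[(c)] $L$ is a smooth fibre of a polarised algebraic integrable system.
\end{enumerate}
In general one can take $\Sigma$ inside an abelian variety isogenous to $\mathrm{Alb}(L)$.
\end{theorem}

The congruence \eqref{class} takes place in $H^1(\Sigma;\bc)$, which is usually much larger than $H^1(L;\bc)$. So it contains two assertions. The periods of $\theta$ which annihilate the image of $\rho$ vanish to order $N$, and the remaining periods are those of $L$. The second assertion gives the prepotential.

\begin{corollary}\label{prepot}
For $3\leq k\leq N$,
\begin{equation}\label{derivs}
\frac{\partial^kF_0}{\partial z^{i_1}\cdots\partial z^{i_k}}(0)=\frac{1}{\delta\,(2\pi\ii)^{k-1}}\oint_{\beta_{i_1}}\cdots\oint_{\beta_{i_k}}\omega_{0,k}.
\end{equation}
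\end{corollary}

The cubic tensor of the Airy structure of a spectral curve is $A_\Sigma=\omega_{0,3}$ \cite{KS,CNST}. The next statement extends the description of the Donagi--Markman cubic in \cite{CNST} to all dimensions. Let $\omega_i=\phi(\partial/\partial z^i)$ at $z=0$. These are the holomorphic 1-forms on $L$ normalised over the cycles $a_i$.

\begin{corollary}\label{cubic}
The differential $(2\pi\ii)^{-2}\oint_{\beta_i}\oint_{\beta_j}A_\Sigma$ has cohomology class $\rho\,\partial_i\partial_j[\theta_L](0)$, and the Donagi--Markman cubic of $L$ is
\[
\frac{\partial\tau_{jk}}{\partial z^i}(0)=\frac{2\pi\ii}{\delta}\sum_{du(\alpha)=0}\Res_\alpha\frac{\rho(\omega_i)\,\rho(\omega_j)\,\rho(\omega_k)}{du\,dv}.
\]
\end{corollary}

Residue formulae for the cubic were known for Hitchin systems \cite{Bal,BD,BH}, where a spectral or cameral curve is part of the definition of the system. Corollary~\ref{cubic} holds for every algebraic integrable system.

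In \cite{CNST} one spectral curve serves for all $N$. We recover this when a foliation is given---see Remark~\ref{foliated}. In the generality of Theorem~\ref{main} it is false.

\begin{theorem}\label{sharp}
For each $g\geq2$ there is a principally polarised integrable system with $g$-dimensional fibres which has the following property for every $N\geq3$. If a spectral curve satisfies \eqref{derivs} for $3\leq k\leq N$, with some rational cycles $\beta_i$ and some rational $\delta>0$, then $du$ has at least
\[
\frac{1}{4N+3}\left(\binom{N+g}{g}-\binom{g+2}{2}\right)
\]
zeros. In particular no spectral curve computes all of its Taylor coefficients.
\end{theorem}

The idea of the proof of Theorem~\ref{main} is to cut $L$ down to a curve by a coisotropic submanifold $Y\subset X$ of dimension $n+1$. The quotient of $Y$ by its null foliation is then a symplectic surface containing the curve. This is how Hurtubise \cite{Hur} attaches a surface to an integrable system of Jacobians which satisfies his rank two condition; see \cite{HM} for Prym varieties and \cite{Saw} for compact systems. In those papers the family of curves is given at the outset, whereas we must find it.

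The difficulty is that for $n\geq3$ an intersection of $n-1$ hypersurfaces has no reason to be coisotropic. Moreover their equations are sections of ample line bundles, so they have no Poisson bracket. We obtain a bracket by enlarging the total space of the line bundle to a symplectic manifold over a twistor deformation of $X$. That construction is taken from Kaledin \cite{Kal}, and from the hyperholomorphic line bundles of hyperk\"ahler geometry \cite{HitHK}. Once the bracket exists, Serre vanishing lets us put the equations in involution to any finite order along $L$.

We make no claim about the correlators of higher genus, which depend on the choices made. We also do not know whether $\Sigma$ can be chosen inside $L$ for every polarised $L$.

Section~\ref{sec:TR} defines reductions of $L$ to a curve and proves \eqref{class} whenever one exists. Section~\ref{sec:cone} constructs the Poisson bracket on sections. Section~\ref{sec:red} uses it to produce reductions, and proves Theorem~\ref{main} and its corollaries. Theorem~\ref{sharp} is proven in Section~\ref{sec:sharp}.

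\section{Topological recursion applied to Lagrangian submanifolds}\label{sec:TR}

In this section we isolate the data on $X$ from which topological recursion computes $[\theta_L]$ to a given order. The ideal sheaf of $L$ in $X$ is denoted $\ci$.

\subsection{Spectral curves}\label{spectral}

Let $(\Sigma,u,v,B)$ be a spectral curve and let $R$ be the set of zeros of $du$. Near $\alpha\in R$ let $p\mapsto\hat p$ be the involution preserving $u$. A hat over a function or a differential denotes pull-back by this involution. Put
\[
K(p_0,p)=-\frac12\,\frac{\int_{\hat p}^pB(p_0,\cdot)}{(v(p)-v(\hat p))\,du(p)}.
\]
The genus zero correlators are $\omega_{0,2}=B$ and, for $k\geq2$,
\begin{equation}\label{rec}
\omega_{0,k+1}(p_0,p_1,\dots,p_k)=\sum_{\alpha\in R}\Res_{p=\alpha}K(p_0,p)\sum_{S\sqcup S'}\omega_{0,|S|+1}(p,p_S)\,\omega_{0,|S'|+1}(\hat p,p_{S'}).
\end{equation}
The inner sum is over decompositions of $\{1,\dots,k\}$ into two non-empty sets. For $k\geq2$ these correlators are symmetric, have poles only at $R$, and have zero residues and zero $a$-periods \cite{EO}. Only the germs of $u$ and $v$ at $R$ enter the definition. When only these germs are given, the spectral curve is called \emph{local}. Replacing $v$ by $-v$ multiplies $\omega_{0,k}$ by $(-1)^k$, which accounts for the difference between the signs in \eqref{theta} and those in \cite{CNST}.

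Let $\overline V\subset H^1(L;\bc)$ be the Lagrangian subspace on which the periods over $a_1,\dots,a_g$ vanish. By \eqref{coords},
\begin{equation}\label{expand}
[\theta_L]=z^i\omega_i+\text{terms of degree at least two with values in }\overline V.
\end{equation}
Suppose that $\rho:H^1(L)\to H^1(\Sigma)$ is a morphism of rational Hodge structures which multiplies the symplectic form by $\delta>0$. Then $\rho\overline V$ is isotropic and defined over $\bq$, so it lies in a rational Lagrangian subspace. Hence there is a Torelli basis $a'_l,b'_l$ of $\Sigma$ whose $a$-periods vanish on $\rho\overline V$. We always normalise $B$ over such cycles $a'_l$, and define
\begin{equation}\label{beta}
\beta_i=\sum_l\Big(\oint_{a'_l}\rho(\omega_i)\Big)\,b'_l.
\end{equation}
The coefficients are rational, because $\omega_i$ is congruent to a rational class modulo $\overline V$. The Riemann bilinear relations give
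\begin{equation}\label{bilinear}
\oint_{\beta_i}B=2\pi\ii\,\rho(\omega_i),\qquad \oint_{\beta_i}\rho(\eta)=\delta\langle\omega_i,\eta\rangle=\delta\oint_{b_i}\eta\quad\text{for }\eta\in\overline V.
\end{equation}

Write $\theta_k$ for the term of degree $k$ in \eqref{theta}. Integrating \eqref{rec} over the cycles $\beta_i$, represented away from $R$, we get
\begin{equation}\label{thetarec}
\theta_1=z^i\rho(\omega_i),\qquad \theta_k(p_0)=\sum_{\alpha\in R}\Res_{p=\alpha}K(p_0,p)\sum_{l=1}^{k-1}\theta_l(p)\,\theta_{k-l}(\hat p),\quad k\geq2.
\end{equation}
These equations determine $\theta$.

\subsection{Reductions to a curve}

\begin{definition}\label{reduction}
Let $1\leq m\leq\infty$. A \emph{reduction of order $m$} of $L\subset X$ is a smooth connected compact curve $\Sigma\subset L$ together with a cover of $\Sigma$ by coordinate charts of $X$ with the following properties.
\begin{enumerate}
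\item In each chart, $\Omega=du\wedge dv+\sum_{l=2}^ndx_l\wedge dy_l$.
\item The submanifold $Y=\{x_2=\dots=x_n=0\}$ meets $L$ transversally, and $Y\cap L$ is the part of $\Sigma$ in the chart.
\item The zeros of $du|_\Sigma$ are simple.
\item Near each point of $\Sigma$ in the overlap of two charts, the ideals $(x_2,\dots,x_n)+\ci^{m+1}$ coincide. Modulo this ideal, the two functions $u$ are related by an invertible holomorphic function of one variable.
\end{enumerate}
For $m=\infty$ we read $\ci^{m+1}$ as zero.
\end{definition}

The submanifold $Y$ is coisotropic, and $(u,v)$ are coordinates on the space of its null leaves. Transversality gives $TL\cap TY^\perp=(TL+TY)^\perp=0$. Hence $(u,v)$ immerses the curve $L_z\cap Y$ into $\bc^2$ for small $z$, and $dv|_\Sigma\neq0$ at each zero of $du|_\Sigma$. Choosing one chart at each such zero, we obtain a local spectral curve.

\begin{proposition}\label{computes}
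Suppose given a reduction of order $m$ for which $\Sigma$ is Poincar\'e dual to $\delta\,c_1(\cl)^{n-1}$, and let $\rho$ be restriction to $\Sigma$. Then the series \eqref{theta} of its local spectral curve satisfies
\[
[\theta]\equiv\rho[\theta_L]\pmod{(z)^{m+2}}.
\]
\end{proposition}

\begin{proof}
We construct a series $\vartheta$ geometrically, find its cohomology class, and show that it satisfies \eqref{thetarec}.

Fix a chart and a point $p\in\Sigma-R$ in it. The functions $u,x_2,\dots,x_n$ are coordinates on $L$ near $p$. So for small $z$ there is a unique nearby point $\psi_z(p)\in L_z\cap Y$ at which $u$ takes the value $u(p)$. Define a differential on $\Sigma$, depending on $z$, by
\[
\vartheta(p)=\big(v(p)-v(\psi_z(p))\big)\,du(p).
\]
Since $\Omega|_Y=du\wedge dv$, and $\psi_z$ preserves $u$,
\begin{equation}\label{der}
\frac{\partial\vartheta}{\partial z^i}=\psi_z^*\,\phi\Big(\frac{\partial}{\partial z^i}\Big).
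\end{equation}
Functions in $\ci$ restrict to $L_z$ as $O(|z|)$. By property (4), the maps $\psi_z$ of two charts therefore agree modulo $(z)^{m+1}$. By \eqref{der} the corresponding series $\vartheta$ agree modulo $(z)^{m+2}$. So the homogeneous terms $\vartheta_1,\dots,\vartheta_{m+1}$ have coefficients which are holomorphic differentials on $\Sigma-R$, and $\vartheta_1=z^i\rho(\omega_i)$.

Let $\gamma$ be a loop in $\Sigma-R$, divided into arcs which lie in charts. The images of these arcs under the maps $\psi_z$ close up to a loop in $L_z$ after adding segments of length $O(|z|^{m+1})$. Integrating \eqref{der} gives
\begin{equation}\label{periods}
\oint_\gamma\vartheta\equiv\oint_\gamma[\theta_L]\pmod{(z)^{m+2}}.
\end{equation}
In particular each $\vartheta_k$ has zero residues. By \eqref{expand}, it also has zero $a$-periods when $2\leq k\leq m+1$.

Now work in the chosen chart at $\alpha\in R$. By Weierstrass preparation, the image of $L_z\cap Y$ in $\bc^2$ has an equation
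\[
v^2+P(u,z)\,v+Q(u,z)=0
\]
with $P$ and $Q$ holomorphic. Its roots over $u(p)$ are $v(\psi_z(p))$ and $v(\psi_z(\hat p))$. Solving the quadratic and expanding in $z$ shows that each $\vartheta_k$ is meromorphic at $\alpha$. Put $y=v\,du|_\Sigma$. Then
\[
(y-\vartheta)+(\hat y-\hat\vartheta)=-P\,du,\qquad (y-\vartheta)(\hat y-\hat\vartheta)=Q\,du^2.
\]
Subtracting the same equations at $z=0$, we see that $(\vartheta+\hat\vartheta)/du$ is holomorphic at $\alpha$, and then that $\big((y-\hat y)\vartheta+\vartheta\hat\vartheta\big)/du^2$ is holomorphic at $\alpha$. Since $du/(v-\hat v)$ is holomorphic,
\begin{equation}\label{loop}
\vartheta+\frac{\vartheta\,\hat\vartheta}{y-\hat y}\quad\text{is holomorphic at }\alpha.
\end{equation}

A differential $\eta$ with poles in $R$, zero residues and zero $a$-periods satisfies
\[
\eta(p_0)=\sum_{\alpha\in R}\Res_{p=\alpha}\ \eta(p)\int_\alpha^pB(p_0,\cdot).
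\]
Apply this to $\vartheta_k$ for $2\leq k\leq m+1$, and use \eqref{loop} to replace $\vartheta_k(p)$ by the term of degree $k$ in $-\vartheta\hat\vartheta/(y-\hat y)$. That differential changes sign under the involution, so $\int_\alpha^p$ may be replaced by $\frac12\int_{\hat p}^p$. The result is \eqref{thetarec}. Hence $\vartheta_k=\theta_k$ for $k\leq m+1$, and \eqref{periods} completes the proof.
\end{proof}

\begin{remark}\label{foliated}
When $n=1$, a foliation with simple tangencies gives a reduction of order $\infty$, by taking Darboux charts in which $u$ is constant on the leaves. Proposition~\ref{computes} is then the theorem of \cite{CNST}. The series $\vartheta$ is modelled on the construction there and in \cite{KS}.
\end{remark}

\section{Twistor deformations}\label{sec:cone}

In this section we put a Poisson bracket on sections of powers of $\cl$, at the cost of one extra variable $s$.

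\begin{definition}
A \emph{twistor form} for $L$ is a first Chern form $\kappa$ of $\cl$, for a Hermitian metric defined near $L$, such that for some constant $\lambda$ the forms
\[
\Omega_s=\Omega+s\kappa+\lambda s^2\overline\Omega
\]
satisfy $\Omega_s^{n+1}=0$ for all $s\in\bc$.
\end{definition}

\begin{example}\label{hk}
Let $X$ be a projective irreducible symplectic manifold with $\cl$ ample. By Yau's theorem $c_1(\cl)$ contains the K\"ahler form $\kappa=\omega_I$ of a hyperk\"ahler metric, and $\Omega=c\,(\omega_J+\ii\omega_K)$ for a constant $c$ \cite{Bea}. For each $\zeta\in\bc$, the form
\[
(\omega_J+\ii\omega_K)+2\zeta\omega_I-\zeta^2(\omega_J-\ii\omega_K)
\]
has type $(2,0)$ for one of the complex structures of the metric \cite{HKLR}. So $\kappa$ is a twistor form, with $\lambda=-1/(4|c|^2)$.
\end{example}

\begin{example}\label{intsys}
Let $F$ be a holomorphic function on a ball $\cb\subset\bc^g$ about $0$. Put $w_i=\partial_iF$ and $\tau=(\partial_i\partial_jF)$, and suppose that $w(0)=0$ and $\mathrm{Im}\,\tau>0$. The family of principally polarised abelian varieties
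\[
X_F=\bigsqcup_{z\in\cb}\bc^g/(\bz^g+\tau(z)\bz^g),\qquad \Omega=dz^i\wedge dx_i,
\]
is an integrable system \cite{DM,Fre}. Let $L$ be its fibre over $0$. The class $[\theta_L]$ has periods $z^i$ and $w_i$, so the prepotential is $F$.

Write $x=p+\tau q$ with $p,q$ real, and put $\kappa=dp_i\wedge dq^i$. This form is closed, integral and positive on the fibres. From $dw_i=\tau_{ij}dz^j$ we get $dz^i\wedge dw_i=0$ and $\Omega=dz^i\wedge dp_i+dw_i\wedge dq^i$. Hence
\[
s\,(\Omega+s\kappa)=d(z^i-sq^i)\wedge d(w_i+sp_i).
\]
The right hand side has rank at most $2g$, so $(\Omega+s\kappa)^{g+1}=0$. The coefficient of $s$ in this identity is a multiple of $\Omega^g\wedge\kappa$, so $\kappa$ has no $(0,2)$ part. Being real, it has type $(1,1)$. Thus $\kappa$ is the Chern form of a Hermitian holomorphic line bundle, and it is a twistor form with $\lambda=0$. The functions $z^i-sq^i$ and $w_i+sp_i$ are a truncation of the semi-flat twistor coordinates of \cite{GMN}.

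Near a smooth fibre, any polarised algebraic integrable system has this form with the lattice replaced by a commensurable one \cite{DM,Fre}. A positive multiple of $\kappa$ is then a twistor form representing a multiple of the polarisation.
\end{example}

Let $U$ be a small tubular neighbourhood of $L$, and let $\pi:M\to U$ be the complement of the zero section in $\cl^{-1}$. Sections of $\cl^d$ are holomorphic functions on $M$ of weight $d$ for the action of $\bc^*$.

\begin{lemma}\label{cone}
Suppose that $L$ has a twistor form. There is a holomorphic symplectic manifold $\widetilde X$ of dimension $2n+2$, with a free and proper Hamiltonian action of $\bc^*$, such that the zero level set of the moment map is $M$ and the symplectic form restricts on $M$ to $\pi^*\Omega$.
\end{lemma}

\begin{proof}
The Chern connection gives an invariant $(1,0)$-form $\nu=\frac1{2\pi\ii}\partial\log\|\cdot\|^2$ on $M$ with $d\nu=\kappa$. Since $U$ retracts to $L$ and $\Omega|_L=0$, there is a smooth 1-form $\mu$ on $U$ with $d\mu=\overline\Omega$. On the smooth manifold $\widetilde X=M\times\{|s|<\epsilon\}$ define the closed 2-form
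\[
\widetilde\Omega=\Omega+d(s\nu+\lambda s^2\mu)=\Omega_s+ds\wedge(\nu+2\lambda s\mu).
\]
Since $\Omega_s^{n+1}=0$, we have
\[
\widetilde\Omega^{n+2}=0,\qquad \widetilde\Omega^{n+1}=(n+1)\,\Omega_s^n\wedge ds\wedge(\nu+2\lambda s\mu).
\]
For $U$ and $\epsilon$ small, the product of $\Omega_s^n$ with its conjugate is a volume form on $U$. Hence the product of $\widetilde\Omega^{n+1}$ with its conjugate is a volume form on $\widetilde X$. It follows that the kernel of $\widetilde\Omega$ in the complexified tangent bundle has half the rank and is complementary to its conjugate. The kernel is involutive because $\widetilde\Omega$ is closed. By the Newlander--Nirenberg theorem it is the $(0,1)$ tangent bundle of a complex structure, for which $\widetilde\Omega$ is holomorphic symplectic.

The action of $\bc^*$ preserves $\widetilde\Omega$. Its generator $E$ satisfies $\iota_E\widetilde\Omega=-\frac1{2\pi\ii}ds$, and the conjugate of $E$ lies in the kernel. So the action is holomorphic, $s$ is holomorphic, and a multiple of $s$ is a moment map. Along $s=0$ the forms of type $(1,0)$ are spanned by $ds$, $\nu$ and the $(1,0)$-forms of $U$. Thus $\{s=0\}$ is $M$ with its original complex structure, and $\widetilde\Omega$ restricts on it to $\pi^*\Omega$.
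\end{proof}

The submanifold $\widetilde L=\pi^{-1}(L)\subset\widetilde X$ is Lagrangian. Let $\ca_d$ be the sheaf on $L$ of germs along $\widetilde L$ of holomorphic functions of weight $d\in\bz$. Let $I$ be the ideal of $\widetilde L$ in $\ca=\bigoplus_d\ca_d$. Then
\[
\{\ca_d,\ca_e\}\subset\ca_{d+e},\qquad\{I^k,\ca\}\subset I^{k-1}.
\]
Setting $s=0$ takes $\ca_d$ to sections of $\cl^d$ on $X$ and takes $I$ to $\ci$. In weight zero it takes the bracket of $\widetilde X$ to the bracket of $X$.

Let $\ct=T\widetilde L/\bc^*$. This is a vector bundle of rank $n+1$ on $L$ which surjects onto $TL$. Hamiltonian vector fields identify the conormal bundle of $\widetilde L$ with its tangent bundle, so
\begin{equation}\label{graded}
I^k\ca_d/I^{k+1}\ca_d\cong S^k\ct\otimes\cl^d.
\end{equation}
If $f\in\ca_e$ restricts to $f^0$ on $\widetilde L$, then $\{f,\cdot\}$ acts on these quotients by contraction with $df^0\in\ct^*\otimes\cl^e$, up to an overall sign.

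\section{Reduction to a curve}\label{sec:red}

In this section we construct reductions of every finite order $m\geq1$ and deduce Theorem~\ref{main}. Until the last subsection we assume that $L$ has a twistor form.

\subsection{Sections in involution}

Let $0\leq r\leq n-1$. Suppose that $f_i\in H^0(L,\ca_{d_i}/I^{m+1})$, for $i=1,\dots,r$, restrict to sections $f_i^0$ which cut out a submanifold $W\subset L$ transversally. Let $J=(f_1,\dots,f_r)$. The ideal $J+I^{m+1}$ is well-defined, and brackets of such sections are well-defined modulo $I^m$. We say that the $f_i$ are \emph{in involution} if
\[
\{f_i,f_l\}\in J+I^m\quad\text{for all }i,l.
\]

\begin{lemma}\label{extend}
Suppose that $f_1,\dots,f_r$ are in involution. For all sufficiently large $d$ the following hold.
\begin{enumerate}
\item For $0\leq k\leq m$, every section of $S^k\ct\otimes\cl^d$ lifts to a section of $I^k\ca_d/I^{m+1}\ca_d$.
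\item Let $0\leq k<m$, and let $f\in H^0(L,\ca_d/I^{m+1})$ satisfy $\{f_i,f\}\in J+I^k$ for all $i$. Then there is a section $f'\equiv f$ modulo $I^{k+1}$ such that $\{f_i,f'\}\in J+I^{k+1}$ for all $i$.
\end{enumerate}
In particular, every section of $\cl^d$ on $L$ extends to a section $f$ with $\{f_i,f\}\in J+I^m$ for all $i$.
\end{lemma}

\begin{proof}
For large $d$ the sheaves \eqref{graded} with $k\leq m$ have no first cohomology, by Serre vanishing. This proves (1).

For (2), note that by transversality $(J+I^k)/(J+I^{k+1})$ is $S^k\ct\otimes\cl^e|_W$ in weight $e$. So $\{f_i,f\}$ defines a section
\[
\varepsilon_i\in H^0(W,S^k\ct\otimes\cl^{d+d_i}).
\]
Let $\iota_i$ denote contraction with $df_i^0$. Since $\{f_i,J\}\subset J+I^m$, the operator $\{f_i,\cdot\}$ acts on these quotients as $\iota_i$, up to the overall sign. Consider the Jacobi identity
\[
\{f_i,\{f_l,f\}\}-\{f_l,\{f_i,f\}\}=\{\{f_i,f_l\},f\}.
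\]
Its right hand side lies in $\{J+I^m,f\}\subset J+I^k+I^{m-1}=J+I^k$. Hence
\[
\iota_i\varepsilon_l=\iota_l\varepsilon_i,
\]
a condition which is empty when $k=0$.

Regard the $\varepsilon_i$ as polynomials on the fibres of $\ct^*|_W$. The $\iota_i$ are derivatives in linearly independent directions. By the Poincar\'e lemma for polynomials, $(\varepsilon_1,\dots,\varepsilon_r)$ is a section of $\mathcal E_k\otimes\cl^d$, where
\[
\mathcal E_k=\mathrm{image}\Big((\iota_1,\dots,\iota_r):S^{k+1}\ct\to\bigoplus_iS^k\ct\otimes\cl^{d_i}|_W\Big).
\]
The coherent sheaf $\mathcal E_k$ does not depend on $d$ or on $f$. So for large $d$, Serre vanishing shows that $H^0(L,S^{k+1}\ct\otimes\cl^d)$ surjects onto $H^0(L,\mathcal E_k\otimes\cl^d)$. Choose a preimage of $(\varepsilon_i)$, lift it by (1), and subtract it from $f$ with the appropriate sign. This gives $f'$.

The last assertion follows from (1) with $k=0$, and then (2) with $k=0,\dots,m-1$.
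\end{proof}

\subsection{Local coordinates}

An ideal in involution to order $m$ agrees locally, to that order, with the ideal of a coisotropic submanifold.

\begin{lemma}\label{normal}
Let $\cj$ be an ideal on $X$, defined near $p\in L$. Suppose that it is generated by $n-1$ functions which cut out a curve through $p$ in $L$ transversally, and that $\{\cj,\cj\}\subset\cj+\ci^m$. Then there are Darboux coordinates $x_1,y_1,\dots,x_n,y_n$ near $p$ such that $L=\{y=0\}$ and
\[
\cj+\ci^{m+1}=(x_2,\dots,x_n)+\ci^{m+1}.
\]
\end{lemma}

\begin{proof}
Write $x'=(x_2,\dots,x_n)$. Choose Darboux coordinates in which $L=\{y=0\}$ and the curve is $\{x'=y=0\}$. Then $\cj+\ci^k=(x')+\ci^k$ holds for $k=1$. Suppose that it holds for some $k\leq m$.

Modulo $\ci^{k+1}$, the ideal $\cj$ is generated by functions $x_l+e_l(x_1,y)$, for $l\geq2$, with $e_l$ homogeneous of degree $k$ in $y$. Modulo $\ci^k$, the bracket of two of these is
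\[
\pm\Big(\frac{\partial e_l}{\partial y_{l'}}-\frac{\partial e_{l'}}{\partial y_l}\Big).
\]
This lies in $\cj+\ci^k=(x')+\ci^k$. It is independent of $x'$ and has degree $k-1$ in $y$, so it vanishes. Hence $e_l=\partial H/\partial y_l$ for some $H(x_1,y)$ homogeneous of degree $k+1$ in $y$. The time one flow of $\pm H$ fixes $L$ pointwise and takes $x_l$ to $x_l+e_l$ modulo $\ci^{k+1}$. It gives Darboux coordinates in which the statement holds for $k+1$.
\end{proof}

\begin{proposition}\label{exists}
Suppose that $L$ has a twistor form, or that $n=1$. For every finite $m\geq1$ there is a reduction of order $m$ in which $\Sigma$ is a complete intersection of divisors of powers of $\cl$. Near $R$, the local functions $u$ restrict to a single meromorphic function on $\Sigma$, and $R$ is the set of zeros of its differential.
\end{proposition}

\begin{proof}
Suppose first that there is a twistor form. Apply Lemma~\ref{extend} successively for $r=0,\dots,n-2$, each time to a general section of a sufficiently high power of $\cl$. This gives $f_1,\dots,f_{n-1}$ in involution. By Bertini's theorem their restrictions cut out a smooth connected curve $\Sigma\subset L$ transversally. Let $J=(f_1,\dots,f_{n-1})$.

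Take $d$ large and two general sections of $\cl^d$ on $L$. Their ratio restricts to a map $\Sigma\to\mathbb P^1$ with simple ramification, unramified over $\infty$. Let $R$ be its ramification locus. By Lemma~\ref{extend} the two sections extend to $h_0,h_1$ with
\[
\{f_i,h_0\},\ \{f_i,h_1\}\in J+I^m.
\]
Now set $s=0$. The $f_i$ define an ideal $\cj$ on $X$ modulo $\ci^{m+1}$, and we put $u=h_1/h_0$. Locally, $\cj$ is generated by the functions $f_i/e^{d_i}$, where $e\in\ca_1$ is invertible. These have weight zero, as does $u$. So by the Leibniz rule, the bracket of $X$ satisfies
\begin{equation}\label{comm}
\{\cj,\cj\}\subset\cj+\ci^m,\qquad\{\cj,u\}\subset\cj+\ci^m.
\end{equation}
Near a pole of $u$ we use $1/u$ in its place, here and below.

For $\alpha\in R$, let $T_\alpha Y\subset T_\alpha X$ be the tangent space defined by $\cj$. We claim that $h_1$ can be chosen so that $du\neq0$ on each $T_\alpha Y$. Let $\mathcal K\subset\ct$ be the subsheaf of sections annihilated by all $\iota_i$ along $\Sigma$. It surjects onto $T\Sigma$. For $d$ large, the global sections $\xi$ of $\mathcal K\otimes\cl^d$ therefore generate $T\Sigma\otimes\cl^d$.

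After the step $k=0$ in Lemma~\ref{extend}(2), we may add to $h_1$ a lift of any such $\xi$. The later steps change $h_1$ only by elements of $I^2$. Adding $\xi$ changes $du(\alpha)$ by the covector in $N^*_\alpha L\cong T_\alpha L$ which corresponds to the image of $\xi(\alpha)/h_0(\alpha)$ in $T_\alpha\Sigma$. If this covector is non-zero, then it is non-zero on $T_\alpha Y$, because $T_\alpha Y+T_\alpha L=T_\alpha X$. Since $R$ is finite, a general $\xi$ proves the claim.

Near any point of $\Sigma$ take the coordinates of Lemma~\ref{normal}, and represent $u$ by a holomorphic function. The second relation in \eqref{comm} says that $\partial u/\partial y_l\in(x')+\ci^m$ for $l\geq2$. Hence
\[
u\equiv\bar u(x_1,y_1)\pmod{(x')+\ci^{m+1}},
\]
where $\bar u$ is the restriction of $u$ to $x_2=y_2=\dots=x_n=y_n=0$. We have $d\bar u\neq0$. Away from $R$ this holds because $u$ is a local coordinate on $\Sigma$, and at $R$ it is the claim. So there is a function $v(x_1,y_1)$ with $d\bar u\wedge dv=dx_1\wedge dy_1$. The charts $(\bar u,v,x_2,y_2,\dots,x_n,y_n)$ satisfy Definition~\ref{reduction}.

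If $n=1$ there are no $f_i$, and no bracket of sections is needed. The same argument applies with $\ca_d$ the sheaf of sections of $\cl^d$ on $X$ and $\ct=TL$.
\end{proof}

\subsection{The period map and the cubic}

\begin{proof}[Proof of Theorem~\ref{main}]
In cases (b) and (c) there is a twistor form, by Examples~\ref{hk} and~\ref{intsys}. So in each of the cases (a), (b) and (c), Proposition~\ref{exists} gives a reduction of order $m=N-2$. Its curve $\Sigma$ is Poincar\'e dual to $\delta\,c_1(\cl)^{n-1}$ for a rational $\delta>0$. Restriction is therefore a morphism of Hodge structures which multiplies the symplectic form by $\delta$. Proposition~\ref{computes} gives \eqref{class} for the local spectral curve of the reduction.

The function $u$ is globally defined on $\Sigma$. The terms $\theta_k$ with $k<N$ depend only on finite jets of $v$ at $R$. By Riemann--Roch we may replace the germs of $v$ by a meromorphic function on $\Sigma$ with the same jets. This gives the required spectral curve.

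For a general $L$, form the integrable system $X_{F_0}$ of Example~\ref{intsys}, with central fibre $A$. Matching periods identifies $H^1(L;\bq)$ with $H^1(A;\bq)$ as Hodge structures, so $A$ is isogenous to $\mathrm{Alb}(L)$. It also identifies the symplectic forms up to a positive rational factor, and by \eqref{coords} it identifies $[\theta_L]$ with $[\theta_A]$. The theorem for $L$ now follows from case (c) for $A\subset X_{F_0}$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{prepot} and~\ref{cubic}]
Let $2\leq k<N$. By \eqref{expand}, the term of degree $k$ in $[\theta_L]$ lies in $\overline V$. So by \eqref{class} and \eqref{bilinear}, $\oint_{\beta_i}\theta_k$ is $\delta$ times the term of degree $k$ in $w_i=\partial_iF_0$. This is \eqref{derivs}.

The first assertion of Corollary~\ref{cubic} is the term of degree two in \eqref{class}. For the second, evaluating \eqref{rec} gives
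\[
\omega_{0,3}(p_1,p_2,p_3)=\sum_{\alpha\in R}\Res_{p=\alpha}\frac{B(p,p_1)B(p,p_2)B(p,p_3)}{du(p)\,dv(p)}.
\]
Substitute this into \eqref{derivs} with $k=3$, and use \eqref{bilinear}.
\end{proof}

\section{Dependence on the order}\label{sec:sharp}

In this section we prove Theorem~\ref{sharp} by comparing the number of Taylor coefficients of a prepotential with the number of parameters seen by the recursion.

\begin{lemma}\label{count}
Fix $N$, the genus of $\Sigma$, the number $r=|R|$, the coefficients of the cycles $\beta_i$ in a Torelli basis, and $\delta$. Then the right hand sides of \eqref{derivs}, for $3\leq k\leq N$, take their values in the image of a holomorphic map from a manifold of dimension at most $(4N+3)r$.
\end{lemma}

\begin{proof}
Let $g'$ be the genus of $\Sigma$. If $g'=0$ all periods vanish, so suppose $g'\geq1$. The differential $du$ has a pole of order at least two, so $r\geq2g'$.

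The recursion in \eqref{thetarec} holds for any cycles $\beta_i$, with $\theta_1=\frac{z^i}{2\pi\ii}\oint_{\beta_i}B$. The denominator of $K$ vanishes to order two at $\alpha$. By induction, $\theta_k$ has poles of order at most $2k-2$, and the residues in \eqref{thetarec} involve $u$ and $v$ only through their $2k$-jets at $R$. The values of $u$ and $v$ at $R$ do not enter.

So the periods in question are holomorphic functions of two kinds of data. The first is a point of the Teichm\"uller space of genus $g'$ with $r$ marked points. The second consists of $4N$ Taylor coefficients at each marked point. The total dimension is at most $3g'+r+4Nr\leq(4N+3)r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Fix a symmetric matrix $\tau$ with $\mathrm{Im}\,\tau>0$, and let
\[
F=\tfrac12\tau_{ij}z^iz^j+\sum_{k_1+\dots+k_g\geq3}c_{k_1\dots k_g}(z^1)^{k_1}\cdots(z^g)^{k_g}.
\]
Choose the coefficients $c_{k_1\dots k_g}$ independently and uniformly in the unit disc. The series converges on the unit polydisc, so it defines an integrable system $X_F$ over a small ball.

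The number of coefficients of degree between $3$ and $N$ is
\[
D_N=\binom{N+g}{g}-\binom{g+2}{2}.
\]
If $(4N+3)r<D_N$, the image in Lemma~\ref{count} has measure zero in $\bc^{D_N}$. There are countably many choices of the data fixed in that lemma, including $N$. So almost every $F$ avoids all of these images, and any such $F$ has the stated property. For $g\geq2$ the ratio $D_N/(4N+3)$ tends to infinity with $N$, which gives the last assertion.
\end{proof}

\begin{thebibliography}{CNST}

\bibitem[Bal]{Bal} D. Balduzzi, \emph{Donagi--Markman cubic for Hitchin systems}, arXiv:math/0607060.

\bibitem[BM]{BM} R. Bandiera and M. Manetti, \emph{On coisotropic deformations of holomorphic submanifolds}, J. Math. Sci. Univ. Tokyo 22 (2015).

\bibitem[BH]{BH} D. Baraglia and Z. Huang, \emph{Special K\"ahler geometry of the Hitchin system and topological recursion}, arXiv:1707.04975.

\bibitem[Bea]{Bea} A. Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983), 755--782.

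\bibitem[BK]{BK} M. Bertola and D. Korotkin, \emph{Spaces of abelian differentials and Hitchin's spectral covers}, Int. Math. Res. Not. (2021).

\bibitem[BD]{BD} U. Bruzzo and P. Dalakov, \emph{Donagi--Markman cubic for the generalised Hitchin system}, arXiv:1308.6788.

\bibitem[CNST]{CNST} W. Chaimanowong, P. Norbury, M. Swaddle and M. Tavakol, \emph{Airy structures and deformations of curves in surfaces}, arXiv:2012.00254.

\bibitem[DM]{DM} R. Donagi and E. Markman, \emph{Cubics, integrable systems, and Calabi--Yau threefolds}, arXiv:alg-geom/9408004.

\bibitem[EO]{EO} B. Eynard and N. Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. 1 (2007), 347--452.

\bibitem[Fre]{Fre} D. Freed, \emph{Special K\"ahler manifolds}, Comm. Math. Phys. 203 (1999), 31--52.

\bibitem[GMN]{GMN} D. Gaiotto, G. Moore and A. Neitzke, \emph{Four-dimensional wall-crossing via three-dimensional field theory}, Comm. Math. Phys. 299 (2010), 163--224.

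\bibitem[Hi1]{HitLag} N. Hitchin, \emph{The moduli space of complex Lagrangian submanifolds}, Asian J. Math. 3 (1999), 77--91.

\bibitem[Hi2]{HitHK} N. Hitchin, \emph{On the hyperk\"ahler/quaternion K\"ahler correspondence}, Comm. Math. Phys. 324 (2013), 77--106.

\bibitem[HKLR]{HKLR} N. Hitchin, A. Karlhede, U. Lindstr\"om and M. Ro\v cek, \emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. 108 (1987), 535--589.

\bibitem[Hur]{Hur} J. Hurtubise, \emph{Integrable systems and algebraic surfaces}, Duke Math. J. 83 (1996), 19--50.

\bibitem[HM]{HM} J. Hurtubise and E. Markman, \emph{Rank 2 integrable systems of Prym varieties}, arXiv:math/9804059.

\bibitem[Kal]{Kal} D. Kaledin, \emph{On the coordinate ring of a projective Poisson scheme}, Math. Res. Lett. 13 (2006), 99--107.

\bibitem[KS]{KS} M. Kontsevich and Y. Soibelman, \emph{Airy structures and symplectic geometry of topological recursion}, arXiv:1701.09137.

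\bibitem[Saw]{Saw} J. Sawon, \emph{On Lagrangian fibrations by Jacobians I}, arXiv:0803.1186.

\bibitem[Voi]{Voi} C. Voisin, \emph{Sur la stabilit\'e des sous-vari\'et\'es lagrangiennes des vari\'et\'es symplectiques holomorphes}, in Complex projective geometry, London Math. Soc. Lecture Note Ser. 179 (1992), 294--303.

\end{thebibliography}

\end{document}
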